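\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sa}{sa}
\DeclareMathOperator{\su}{su}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trc}{trace}
\DeclareMathOperator{\res}{res}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mCl}{{\mathbb C\mathrm{l}}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bKR}{{\mathbf{KR}}}
\newcommand{\bBUP}{{\mathbf{BUP}}}
\newcommand{\iso}{\cong}
\newcommand{\sm}{\wedge}
\newcommand{\tensor}{\otimes}
\newcommand{\xra}{\xrightarrow}
\newcommand{\td}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
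\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title{A short proof of the Real-global Segal--Becker splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwede has shown that the Real-global infinite loop space of K-theory splits off that of $\Sigma^\infty_+B_{\mathrm{gl}}U(1)$, by a section that deloops along the sign representation. We give a short proof. It rests on the observation that a self-map of the Real-global unitary group is an equivalence as soon as it fixes the tautological character of the circle. We also write down the delooped section by a formula. The formula replaces the global Miller splitting, and one reads off from it that the section induces the classical transfer splittings and explicit Brauer induction.
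\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Our aim is a short proof of the Real-global Segal--Becker splitting, the main result of Schwede's paper \cite{SB}. The theorem concerns the morphism of Real-global ring spectra $\eta\colon\Sigma^\infty_+\bP\to\bKR$ that views a line bundle as a K-theory class. Here $\bP$ is the global classifying space of the circle group $T=U(1)$, and $\bKR$ is Joachim's global K-theory spectrum \cite{joachim}; both carry complex conjugation. The theorem says that $\eta$ has a section on infinite loop spaces, even after suspension by the sign representation $\sigma$.

The non-equivariant splitting is due to Segal \cite{segal:CP}, and Becker \cite{becker} reproved it with transfers. Nagata, Nishida and Toda \cite{nnt} treated Real K-theory. Equivariant versions are due to Iriye--Kono and to Crabb; the introduction of \cite{SB} has a careful account of these. Over a point, the equivariant splitting is the explicit Brauer induction of Boltje \cite{boltje} and Symonds \cite{symonds}. A companion result, which presents $\eta$ as a localization, appears in \cite{snaith}.

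The only proof of the Real-global splitting known to us is the one in \cite{SB}. There the section is defined through a global form \cite{stiefel} of Miller's stable splitting \cite{miller} of the unitary group. An argument with Euler classes shows that the higher Miller summands die in K-theory. The effect of the section on vector bundles is then found from relations in the equivariant stable homotopy of the unitary group, which are proved with the double coset formula and geometric fixed points. Our proofs of the five theorems below use none of these steps.\medskip

We give the theorems the same letters as in \cite{SB}. Let $C=\Gal(\mC/\mR)$, and let $\bU$ be the orthogonal $C$-space of unitary groups. In Construction \ref{con:d} we define a morphism
\[ d\ :\ \bU\ \longrightarrow\ \Omega^\bullet(\sh^\sigma(\Sigma^\infty_+\bP)) \]
in the based $C$-global homotopy category. Roughly, it sends a unitary operator to the fixed point transfer of its action on projective space, with each fixed line labeled by its eigenvalue.\medskip

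{\bf Theorem A.} {\em The morphism $\Omega^\bullet(\sh^\sigma\eta)\circ d\colon\bU\to\Omega^\bullet(\sh^\sigma\bKR)$ is a $C$-global equivalence.}\medskip

We prove this without computing the composite. The eigenspace morphism $e$ identifies its target with $\bU$. So the composite becomes a self-map of $\bU$, and this map visibly fixes the tautological character in $\pi_1^T(\bU)\iso R(T)$. Corollary \ref{cor:criterion} says that every such self-map is an equivalence. Indeed, the splitting principle makes it the identity on all equivariant homotopy groups that do not involve conjugation, and a descent argument does the rest.

Taking $\sigma$-loops turns $d$ into the {\em global Segal--Becker splitting} $c\colon\bBUP\to\Omega^\bullet(\Sigma^\infty_+\bP)$, where $\bBUP$ represents Real-equivariant K-theory. The next result is proved together with Theorem A in Theorem \ref{thm:main}.\medskip

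{\bf Theorem B.} {\em The morphism $\Omega^\bullet(\eta)\circ c\colon\bBUP\to\Omega^\bullet(\bKR)$ is a $C$-global equivalence.}\medskip

On scalar operators the formula for $d$ reduces to the transfer of a projective space. This and the splitting principle give the remaining results, in Section \ref{sec:induced}.\medskip

{\bf Theorem C.} {\em Let $G$ be an augmented Lie group and $A$ a finite $G$-CW-complex. Then $c$ induces the transfer splitting $\vartheta\colon KR_G(A)\to[A,\Omega^\bullet(\Sigma^\infty_+\bP)]^G$.}\medskip

{\bf Theorem D.} {\em On the complex representation ring of any compact Lie group, $c$ induces the explicit Brauer induction of Boltje and Symonds.}\medskip

{\bf Theorem E.} {\em For $n\geq1$, the $\sigma$-loop map $\Upsilon^n\colon\bBUP\to\bBUP$ of Construction \ref{con:Adams} induces the Adams operation $\psi^n$ on every group $KR_G(A)$.}\medskip

Schwede also shows that the composites in Theorems A and B are the preferred deloopings $e$ and $\Theta$. Once Theorem A is known, sections with this additional property come for free, see Remark \ref{rk:normalize}. To complete the comparison with \cite{SB}, Section \ref{sec:compare} shows that our $d$ {\em is} Schwede's morphism, and that $d$ and $c$ themselves have this property. That section is the only one that uses the Miller splitting, and no other section depends on it.

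The inputs to Theorems A and B are classical equivariant K-theory with Bott periodicity, the language of $C$-global homotopy theory, and the fact \cite[Theorem 6.4.21]{global} that $e$ is a global equivalence when conjugation is ignored. We use no result of \cite{SB}; what we need about the Real-global models is in Appendix \ref{app}.

We do use ideas from \cite{SB} and elsewhere. That $\Sigma\mC P^{n-1}_+$ is a stable retract of $U(n)$ goes back to James \cite{james}, and related Pontryagin--Thom constructions are due to Becker--Schultz \cite{becker-schultz}, Miller \cite{miller} and Crabb \cite{crabb}. Our formula is a version of Dold's fixed point transfer \cite{dold}, arranged to be strictly natural. Schwede discovered that $c$ is only weakly additive, and he uses the splitting principle argument of Theorem \ref{thm:operations} in \cite[Section 6]{SB} to identify the Adams operations. Our point is that this argument already proves Theorem A. Passing from the global to the Real-global setting by nilpotence of the Euler class of $\sigma$ is the strategy of \cite[Appendix B]{SB}, and goes back to Atiyah \cite[\S3]{atiyah:KR}. Finally, the proof of Theorem \ref{thm:equal} is a shortened form of the argument in \cite[Section 3]{SB}.\medskip

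{\bf Conventions.} We work with orthogonal $C$-spaces and orthogonal $C$-spectra as in \cite[Appendix A]{stiefel} and \cite{barrero}. The letter $G$ denotes an {\em augmented Lie group}, that is, a compact Lie group with a continuous homomorphism to $C$, and $A$ denotes a finite $G$-CW-complex. For an orthogonal $C$-space $X$ and an orthogonal $G$-representation $V$, the group $G$ acts diagonally on $X(V)$. We write $X_G$ for the mapping telescope of the $X(V)$ along an exhaustive sequence in a complete $G$-universe, and
\[ [A,X]^G\ =\ [A,X_G]^G\ =\ \colim_V\,[A,X(V)]^G . \]
These sets are natural in $A$ and for homomorphisms of augmented Lie groups. A subscript $*$ indicates based classes. A morphism $X\to Y$ is a $C$-global equivalence if and only if all $X_G\to Y_G$ are weak $G$-equivalences. It is an {\em underlying equivalence} if this holds for all trivially augmented $G$.

Real representations and Real vector bundles are complex ones on which $G$ acts linearly or conjugate-linearly, as the augmentation prescribes. The Grothendieck group of Real $G$-vector bundles over $A$ is $KR_G(A)$. We write $\nu_k$ for the Real representation $\mC^k$ of $\tilde U(k)=U(k)\rtimes C$, and for its restrictions to subgroups. We use the models
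\begin{gather*}
\bU(V)=U(V_\mC),\qquad \bP(V)=P(\Sym(V_\mC)),\qquad (\Sigma^\infty_+\bP)(V)=S^V\sm\bP(V)_+,\\
(\sh^\sigma Y)(V)=Y(V\oplus\sigma),\qquad (\Omega^\bullet Y)(V)=\map_*(S^V,Y(V)),
\end{gather*}
and we regard $V_\mC$ as the linear summand of $\Sym(V_\mC)$. The definitions of $\bBUP$, $\bKR$, $\eta$ and $e$ are recalled in the appendix. We identify $S^\sigma$ with $U(1)$ by $x\mapsto(x+i)/(x-i)$, so that $0$ corresponds to $-1$ and the basepoint to $1$. For a subspace $E$ of a hermitian space, $p_E$ is the orthogonal projection onto $E$, and
\[ \beta_E(\lambda)\ =\ \lambda\, p_E+p_{E^\perp}\qquad(\lambda\in U(1)) \]
is the {\em Bott loop} of $E$.

\section{Self-maps of \texorpdfstring{$\bU$}{U}}

This section contains the criterion from which we deduce Theorem A. By Bott periodicity \eqref{eq:Bott} we identify $KR_G(A)$ with $[A_+\sm S^\sigma,\bU]^G_*$; a subbundle $\xi$ of $A\times V_\mC$ corresponds to its family of Bott loops $\beta_\xi$. So a morphism $f\colon\bU\to X$ in the based $C$-global homotopy category induces maps
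\[ f_*\ :\ KR_G(A)\ \longrightarrow\ [A_+\sm S^\sigma,X]^G_* \]
that are natural in $A$ and in $G$.

\begin{prop}\label{prop:additive}
Let $X$ be $\bU$, or $\Omega^\bullet Y$ for an orthogonal $C$-spectrum $Y$. Then
\[ f_*(2y+w)\ =\ f_*(2y)+f_*(w) \]
for all $y,w\in KR_G(A)$. If $G$ is trivially augmented, then $f_*$ is additive.
\end{prop}
\begin{proof}
The sets $[B,\bU]^G_*$ and $[B,X]^G_*$ are abelian groups, naturally in $B$. We claim that $f_*(v+w)=f_*(v)+f_*(w)$ whenever $v$ restricts to zero on $A_+\sm S^0$, where $S^0=\{\pm1\}\subset U(1)$. Such a class has the form $v=\pi^*(\bar v)$ for the projection $\pi\colon S^\sigma\to S^\sigma/S^0$. Identifying the three points $1,i,-i$ gives an equivariant pinch map
\[ m\ :\ S^\sigma\ \longrightarrow\ (S^\sigma/S^0)\vee S^\sigma . \]
Its components are equivariantly homotopic to $\pi$ and to the identity. Thus $m^*(\bar v,w)=\pi^*(\bar v)+w$, for maps to $\bU$ and to $X$ alike. The claim follows because $f_*$ commutes with $m^*$ and $\pi^*$, and acts on the two wedge summands separately.

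For a trivially augmented group, $S^0\to S^\sigma$ is null-homotopic, so the claim applies to every $v$. In general $\beta_\xi(-1)^2=1$ for every bundle $\xi$, so the claim applies to $v=2y$.
\end{proof}

\begin{theorem}\label{thm:operations}
Let $f$ be an endomorphism of $\bU$ in the based $C$-global homotopy category. Let $\psi$ be an additive operation on the groups $KR_G(A)$ that is natural in $A$ and $G$. If $f_*(\nu_1)=\psi(\nu_1)$ in $R(T)$, then $f_*=\psi$ on every $KR_G(A)$.
\end{theorem}
\begin{proof}
The difference $\delta=f_*-\psi$ is natural, and it has both additivity properties of Proposition \ref{prop:additive}. On the diagonal torus $T^k$, the representation $\nu_k$ is a sum of pullbacks of $\nu_1$. So $\delta(\nu_k)$ restricts to zero in $R(T^k)$. The restriction maps
\[ KR_{\tilde U(k)}(*)\ \longrightarrow\ R(U(k))\ \longrightarrow\ R(T^k) \]
are injective; for the first one see \cite[page 13]{atiyah-segal}. Hence $\delta(\nu_k)=0$ in $KR_{\tilde U(k)}(*)$.

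Let $\xi$ be a Real $G$-vector bundle of rank $k$ over $A$. Its unitary frame bundle $Q$ is a finite CW-complex for the group $K=G\times_C\tilde U(k)$, whose normal subgroup $U(k)$ acts freely with quotient $A$. So pullback $KR_G(A)\to KR_K(Q)$ is an isomorphism; the inverse divides by $U(k)$. The image of $\xi$ is $Q\times\nu_k$, so $\delta(\xi)=0$ by naturality. For a bundle of non-constant rank, we apply this over each of the open and closed subspaces of $A$ on which the rank is constant.

Finally, $\delta(\xi-\zeta)=\delta(\xi+\zeta)-\delta(2\zeta)=0$ for any two bundles $\xi$ and $\zeta$.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $f$ be an endomorphism of $\bU$ in the based $C$-global homotopy category such that $f_*(\nu_1)=\nu_1$ in $R(T)$. Then $f$ is a $C$-global equivalence, and $f_*$ is the identity of every $KR_G(A)$.
\end{cor}
\begin{proof}
The second assertion is Theorem \ref{thm:operations} for the identity operation. Now let $G$ be trivially augmented. Every $\bU(V)^G$ is a product of unitary groups, so $(\bU_G)^G$ is connected. For $n\geq1$, its $n$-th homotopy group is the subgroup of reduced classes in $[S^{n-1}_+\sm S^1,\bU]^G_*=KR_G(S^{n-1})$, on which $f_*$ is the identity. So $f$ is an underlying equivalence. By Proposition \ref{prop:descent} and Theorem \ref{thm:models}, it is a $C$-global equivalence.
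\end{proof}

\section{The eigenline transfer}

In this section we construct $d$ and evaluate it on Bott loops. The fixed point transfer of a unitary operator $u$ on projective space is easy to define up to homotopy. To get a global morphism we need a formula that is strictly compatible with $u\mapsto u\oplus1$. We achieve this by letting $1-u$ act in place of $u$.

\begin{construction}\label{con:phi}
Let $W$ be a hermitian inner product space, and let $\sa(W)$ be the space of its self-adjoint endomorphisms, with inner product $\trc(ZZ')$. If $Y\in\sa(W)$ has eigenvalues $y_1\geq y_2\geq\dots$, listed with multiplicity, we set
\[ g(Y)\ =\ \max(y_1,0)-\max(y_2,0) ; \]
missing eigenvalues count as $0$. The function $g$ is continuous, and $g(tY)=t\,g(Y)$ for $t\geq0$. Where $g(Y)>0$, the largest eigenvalue is simple, and its eigenline $L(Y)$ depends continuously on $Y$.

For $u\in U(W)$ and $Z\in\sa(W)$ we put
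\begin{equation}\label{eq:YLz}
Y=(1-u)Z(1-u)^*,\qquad L=L(Y),\qquad z=g(Y)\cdot\trc(u\,p_L),
\end{equation}
with $z=0$ if $g(Y)=0$. The trace is bounded, so $z$ is a continuous complex-valued function of $(u,Z)$. On the open set $O$ where $z\notin[0,\infty)$ we define
\begin{gather}
\phi\ :\ O\ \longrightarrow\ \sa(W)\times(U(1)\setminus\{1\})\times P(W),\nonumber\\
\phi(u,Z)\ =\ \Big(Z-\frac{p_L}{|z|},\ \frac{z}{|z|},\ L\Big).\label{eq:phi}
\end{gather}
\end{construction}

\begin{prop}
The map $\phi$ is proper.
\end{prop}
\begin{proof}
Let $(u_n,Z_n)$ be a sequence in $O$, with associated data $Y_n,L_n,z_n$, such that $\phi(u_n,Z_n)$ converges to $(X,\lambda,L)$, where $\lambda\neq1$. After passing to a subsequence, $u_n\to u$ and $t_n=|z_n|\to t\in[0,\infty]$. If $t>0$, then $Z_n$ converges to $Z=X+p_L/t$. By continuity of $z$, the number $t$ is finite and $z(u,Z)=t\lambda$. So the sequence converges in $O$.

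We show that $t=0$ is impossible. In that case $t_nZ_n\to p_L$, so
\[ t_nY_n\ \longrightarrow\ Y_\infty=(1-u)\,p_L\,(1-u)^* . \]
If $u$ were the identity on $L$, then $\trc(u_np_{L_n})\to1$, which would give $\lambda=1$. So $(1-u)L$ is a line, and $Y_\infty$ is a positive multiple of the projection onto it. Thus $g(Y_\infty)>0$ and
\[ L\ =\ \lim L(t_nY_n)\ =\ L(Y_\infty)\ =\ (1-u)L . \]
Hence $L$ is an eigenline of $u$, and $|\trc(u\,p_L)|=1$. But then
\[ t_n^2\ =\ g(t_nY_n)\cdot|\trc(u_np_{L_n})|\ \longrightarrow\ g(Y_\infty)\ >\ 0 , \]
which contradicts $t=0$.
\end{proof}

\begin{construction}[The morphism $d$]\label{con:d}
Since $\phi$ is proper and $O$ contains no point with $u=1$, extension by the basepoint gives a continuous map
\[ D_W\ :\ U(W)\sm S^{\sa(W)}\ \longrightarrow\ S^{\sa(W)}\sm S^\sigma\sm P(W)_+ . \]
It commutes with linear and with conjugate-linear isometries; the latter replace $z$ by $\bar z$. Suppose that $W\subset W'$, and that $Z'\in\sa(W')$ is orthogonal to $\sa(W)$, which means $p_WZ'p_W=0$. Replacing $(u,Z)$ by $(u\oplus1,Z+Z')$ replaces $Y$ by $Y\oplus0$, and so changes neither $L$ nor $z$. Therefore $D_{W'}(u\oplus1,-)$ is the suspension of $D_W(u,-)$ by the complement of $\sa(W)$ in $\sa(W')$, followed by the inclusion of $P(W)$ into $P(W')$.

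We set $F(V)=V\oplus\sa(V_\mC)$ and $X=\Omega^\bullet(\sh^\sigma(\Sigma^\infty_+\bP))$. By what we just said, the maps
\[ \bU(V)\ \longrightarrow\ \map_*\big(S^{F(V)},S^{F(V)\oplus\sigma}\sm\bP(F(V)\oplus\sigma)_+\big),\quad u\ \longmapsto\ S^V\sm D_{V_\mC}(u,-) \]
form a morphism of based orthogonal $C$-spaces $\bU\to X\circ F$. The inclusions $V\subset F(V)$ induce a $C$-global equivalence $X\to X\circ F$, by Proposition \ref{prop:reindex}. Inverting it, we obtain
\[ d\ :\ \bU\ \longrightarrow\ \Omega^\bullet(\sh^\sigma(\Sigma^\infty_+\bP)) . \]
\end{construction}

\begin{construction}[Collapse maps and transfers]\label{con:collapse}
We recall the Pontryagin--Thom construction in the form used by Dold \cite{dold}. Let $V$ and $V'$ be orthogonal $G$-representations, $M$ a compact $G$-space, and $(h,\ell)\colon N\to V'\times M$ a $G$-map on an open invariant subset of $A\times V$. Suppose that the {\em zero set} $h^{-1}(0)$ is compact. Choose a compact invariant neighborhood of it in $N$, and $\varepsilon>0$ such that $|h|\geq\varepsilon$ on the boundary of this neighborhood. The {\em collapse map} $A_+\sm S^V\to S^{V'}\sm M_+$ is $(h/(\varepsilon-|h|),\ell)$ at points of the neighborhood with $|h|<\varepsilon$, and the basepoint elsewhere. Its homotopy class depends only on the germ of $(h,\ell)$ along the zero set, and is invariant under homotopies with compact total zero set. Every based $G$-map $A_+\sm S^V\to S^{V'}\sm M_+$ is homotopic to the collapse map of its restriction to the preimage of $V'\times M$.

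Now let $W=V_\mC$, and let $\xi\subset A\times W$ be a Real $G$-vector bundle. The projective bundle $P\xi$ embeds in $A\times\sa(W)$ by $L\mapsto p_L$. Over a point with fiber $E$, the set of all $Z$ with $g(p_EZp_E)>0$ is an open neighborhood of $P(E)$, and it retracts onto $P(E)$ by $Z\mapsto L=L(p_EZp_E)$. The Becker--Gottlieb transfer \cite{becker-gottlieb, dold} of $P\xi\to A$ is the collapse map of
\[ Z\ \longmapsto\ (Z-p_L,\ L) . \]
Composing it with the map $P\xi\to P(W)$, which classifies the tautological line bundle, gives the {\em transfer splitting}
\[ \vartheta(\xi)\ \in\ [A,\Omega^\bullet(\Sigma^\infty_+\bP)]^G . \]
If $\xi$ is a line bundle, then $P\xi=A$, and $\vartheta(\xi)$ is the stable class $\td{\xi}$ of the classifying map $A\to P(W)$.
\end{construction}

\begin{prop}\label{prop:d_on_bundles}
For every Real $G$-vector bundle $\xi$ over $A$, the class $d_*(\xi)$ is the suspension $\vartheta(\xi)\sm S^\sigma$.
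\end{prop}
\begin{proof}
Let $E$ be a fiber of $\xi$, and write $g=g(p_EZp_E)$ and $L=L(p_EZp_E)$. For $r>0$ we set $\tau_r(Z)=(Z-p_L/(rg))\sm L$ if $g>0$, and let $\tau_r(Z)$ be the basepoint otherwise. For $u=\beta_E(\lambda)$ we have $1-u=(1-\lambda)p_E$, and so $z=|1-\lambda|^2g\lambda$. Up to the order of the smash factors, this gives
\[ D_W(\beta_E(\lambda),Z)\ =\ \tau_r(Z)\sm\lambda\qquad\text{with } r=|1-\lambda|^2 . \]
The case $\lambda=-1$ shows that $\tau_4$ is continuous on $A_+\sm S^{\sa(W)}$. The maps $\tau_r$ are conjugate to each other by dilations of $\sa(W)$, so they are jointly continuous in $r$. Replacing $r$ by $r^s$, for $s\in[0,1]$, deforms the displayed map into $\tau_1\sm S^\sigma$. This homotopy is continuous at $\lambda=1$, because there the last smash factor tends to the basepoint and the others are compact.

It remains to identify $\tau_1$ with the transfer. On the set where $g>0$ we use the homotopy
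\[ Z\ \longmapsto\ \big(Z-((1-s)/g+s)\,p_L,\ L\big),\qquad s\in[0,1]. \]
At a zero we have $Z=y\,p_L$ with $L\subset E$ and $y>0$. Then $g=y$ and $y=(1-s)/y+s$, so $y=1$. The zero set is thus $P\xi$ for every $s$, and the collapse maps at both ends are homotopic.
\end{proof}

\section{The global Segal--Becker splitting}

We can now prove Theorems A and B. By Theorem \ref{thm:models}, the eigenspace morphism $e\colon\bU\to\Omega^\bullet(\sh^\sigma\bKR)$ and the Bott morphism $\gamma\colon\bBUP\to\Omega^\sigma\bU$ are $C$-global equivalences.

\begin{construction}
For every orthogonal $C$-spectrum $Y$, suspension by $S^\sigma$ is a natural $C$-global equivalence $\Omega^\bullet Y\to\Omega^\sigma\Omega^\bullet(\sh^\sigma Y)$, by \cite[Proposition 3.1.25]{global}. Composing $(\Omega^\sigma d)\circ\gamma$ and $(\Omega^\sigma e)\circ\gamma$ with its inverse defines
\[ c\ :\ \bBUP\ \longrightarrow\ \Omega^\bullet(\Sigma^\infty_+\bP)\qquad\text{and}\qquad\Theta\ :\ \bBUP\ \xra{\ \sim\ }\ \Omega^\bullet(\bKR) . \]
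\end{construction}

\begin{theorem}\label{thm:main}
The morphisms $\Omega^\bullet(\sh^\sigma\eta)\circ d$ and $\Omega^\bullet(\eta)\circ c$ are $C$-global equivalences.
\end{theorem}
\begin{proof}
For every line $L\subset V_\mC$, the definitions \eqref{eq:eta_e} show that
\begin{equation}\label{eq:lines}
e(\beta_L(\lambda))(v)\ =\ \eta(v\sm\lambda\sm L) .
\end{equation}
We take for $L$ a copy of the $T$-representation $\nu_1$. By Proposition \ref{prop:d_on_bundles}, the class $d_*(\nu_1)$ is represented by $v\sm\lambda\mapsto v\sm\lambda\sm L$. So the endomorphism
\[ f\ =\ e^{-1}\circ\Omega^\bullet(\sh^\sigma\eta)\circ d \]
of $\bU$ satisfies $f_*(\nu_1)=\nu_1$. By Corollary \ref{cor:criterion}, $f$ is a $C$-global equivalence. This proves the first assertion, and the second follows by taking $\sigma$-loops.
\end{proof}

\begin{rk}\label{rk:normalize}
The morphism $d'=d\circ f^{-1}$ and its $\sigma$-loop map $c'$ satisfy
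\[ \Omega^\bullet(\sh^\sigma\eta)\circ d'=e\qquad\text{and}\qquad\Omega^\bullet(\eta)\circ c'=\Theta . \]
By Corollary \ref{cor:criterion}, $c'$ and $c$ induce the same map on every group $KR_G(A)$. So exact sections with the right effect on cohomology theories need no further argument. We will see in Theorem \ref{thm:equal} that $f$ is in fact the identity.
\end{rk}

\section{Transfers, explicit Brauer induction and Adams operations}\label{sec:induced}

This section proves Theorems C, D and E. The map $\vartheta$ need not be additive when the augmentation is surjective. Following \cite[Section 5]{SB}, one extends it to virtual bundles by $\vartheta(\xi-\zeta)=\vartheta(\xi\oplus\zeta)-\vartheta(\zeta\oplus\zeta)$. The next proof also shows that this is well-defined.

\begin{theorem}\label{thm:C}
The map $c_*\colon KR_G(A)\iso[A,\bBUP]^G\to[A,\Omega^\bullet(\Sigma^\infty_+\bP)]^G$ equals $\vartheta$.
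\end{theorem}
\begin{proof}
On vector bundles this is Proposition \ref{prop:d_on_bundles}. By Proposition \ref{prop:additive} we have $c_*(\xi-\zeta)=c_*(\xi+\zeta)-c_*(2\zeta)$.
\end{proof}

Let $G$ be trivially augmented. The group $\pi_0^G(\Sigma^\infty_+\bP)$ is free abelian on the classes $[H,\chi]=\tr_H^G\td{\chi}$, indexed by the conjugacy classes of pairs of a closed subgroup $H$ with finite Weyl group and a character $\chi$ of $H$ \cite[Corollary 4.1.13]{global}. It is denoted $\bA(T,G)$. The explicit Brauer induction $b_G\colon R(G)\to\bA(T,G)$ is additive, natural in $G$, and sends $\nu_k$ to $[U(k-1)\times T,p_2]$, where $p_2$ is the projection to $T$; see \cite[\S4]{symonds}.

\begin{cor}
The map $c_*\colon R(G)\to\bA(T,G)$ equals $b_G$.
\end{cor}
\begin{proof}
Both maps are additive and natural, so it suffices to compare them on $\nu_k$. We have $P(\nu_k)=U(k)/(U(k-1)\times T)$, and the stabilizer acts on the tautological line by $p_2$. Thus $c_*(\nu_k)=\vartheta(\nu_k)=[U(k-1)\times T,p_2]$.
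\end{proof}

\begin{construction}\label{con:Adams}
For $n\geq1$, let $\mu_n\colon\bP\to\bP$ raise a line to its $n$-th power in the symmetric algebra. As in \cite[Section 6]{SB}, Theorem \ref{thm:main} lets us define $\kappa^n\colon\bU\to\bU$ by
\[ \Omega^\bullet(\sh^\sigma\eta)\circ d\circ\kappa^n\ =\ \Omega^\bullet(\sh^\sigma(\eta\circ\Sigma^\infty_+\mu_n))\circ d . \]
The {\em global Adams operation} is $\Upsilon^n=\gamma^{-1}\circ(\Omega^\sigma\kappa^n)\circ\gamma$.
\end{construction}

\begin{theorem}
The morphism $\Upsilon^n$ induces $\psi^n$ on every group $KR_G(A)$.
\end{theorem}
\begin{proof}
The morphism $\mu_n$ takes $\td{\nu_1}$ to $\td{\nu_1^{\tensor n}}$. So $\kappa^n_*(\nu_1)=\nu_1^{\tensor n}=\psi^n(\nu_1)$ by Proposition \ref{prop:d_on_bundles}, and Theorem \ref{thm:operations} applies.
\end{proof}

\section{Comparison with the global stable splitting}\label{sec:compare}

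Theorems A to E are now proved. In this section we identify $d$ with the morphism defined in \cite{SB}, and we show that the correction in Remark \ref{rk:normalize} is trivial.

\begin{construction}
We write $M_k(\mC)=\sa(k)\oplus\ad(k)$ as the sum of the hermitian and the skew-hermitian matrices, and $|X|=(X^*X)^{1/2}$. The $\tilde U(k)$-map
\[ t_k\ :\ S^{M_k(\mC)}\ \longrightarrow\ S^{\sa(k)}\sm U(k),\qquad X\ \longmapsto\ (-\log|X|)\sm X|X|^{-1}, \]
which sends singular matrices to the basepoint, represents a class $\omega_k$ in $\pi^{\tilde U(k)}_{\ad(k)}(\Sigma^\infty\bU)$. By the global Miller splitting \cite[Theorems 4.10 and A.17]{stiefel}, evaluation at these classes is a bijection from the $C$-global stable morphisms $\Sigma^\infty\bU\to Y$ to $\prod_{k\geq1}\pi^{\tilde U(k)}_{\ad(k)}(Y)$.

The only zero of $t_1\colon S^\mC\to S^{1\oplus\sigma}$ is $-1$, and the differential there is $x+iy\mapsto(x,y/2)$. So $\omega_1$ is the stable class of the Bott loop of $\nu_1$. Schwede defines his morphism by requiring that its adjoint send $\omega_1$ to $\td{\nu_1}\sm S^\sigma$ and all other $\omega_k$ to zero. We write $d^\flat$ and $e^\flat$ for the adjoints of $d$ and $e$.
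\end{construction}

\begin{prop}\label{prop:same}
The morphism $d$ is the one defined in \cite{SB}.
\end{prop}
\begin{proof}
The value on $\omega_1$ is given by Proposition \ref{prop:d_on_bundles}. Let $k\geq2$. The class $d^\flat_*(\omega_k)$ is represented by the collapse map of
\[ (X,Z)\ \longmapsto\ \big(-\log|X|,\ \phi(X|X|^{-1},Z)\big), \]
which is defined on an open subset of $M_k(\mC)\times\sa(k)$. The formulas \eqref{eq:YLz} and \eqref{eq:phi} make sense with any matrix in place of $u$. We deform $-\log|X|$ linearly into $1-X^*X$, and $X|X|^{-1}$ through $X|X|^{-t}$ into $X$. The first coordinate always vanishes exactly for unitary $X$, so the zero set does not change. We continue with the homotopy
\[ (X,Z)\ \longmapsto\ \big(p_L+s\,p_{L^\perp}-X^*X,\ \phi(X,Z)\big),\qquad 1\geq s\geq-1, \]
where $L$ is the line of \eqref{eq:YLz}. At a zero we have $Z=p_L/|z|$ and $z<0$. Then $L=L(Y)=(1-X)L$, so $X$ acts on $L$ by a negative scalar. The first coordinate forces this scalar to be $-1$. Now $|z|=g(Y)=4/|z|$, so $|z|=2$. Hence the zero set consists of the triples $(X,p_L/2,s)$ with $X|_L=-1$ and $X^*X=p_L+s\,p_{L^\perp}$. It is compact, and it is empty for $s=-1$ because $L^\perp\neq0$. So $d^\flat_*(\omega_k)=0$.
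\end{proof}

\begin{theorem}\label{thm:equal}
We have $\Omega^\bullet(\sh^\sigma\eta)\circ d=e$, and hence $\Omega^\bullet(\eta)\circ c=\Theta$.
\end{theorem}
\begin{proof}
By \eqref{eq:lines} and Proposition \ref{prop:same}, we must show that $x=e^\flat_*(\omega_k)$ vanishes for $k\geq2$. We follow Schwede's idea of restricting to diagonal matrices, after two remarks on $e$.

First, $e$ is additive on all sets $[A,\bU]^G$. Indeed, $e(u\oplus u')(v)$ is the sum of $e(u\oplus1)(v)$ and $e(1\oplus u')(v)$, two $*$-homomorphisms with orthogonal ranges. So we may reparametrize the two summands independently, in a coordinate of $v$ with trivial action, until their supports are disjoint.

Second, $\Theta_*(y\tensor\chi)=\Theta_*(y)\cdot\Theta_*(\chi)$ for all $y\in KR_G(A)$ and all one-dimensional Real representations $\chi$. If $y$ is a line bundle, this follows from \eqref{eq:lines}, since $\eta$ is multiplicative and the product of $\bP$ is the tensor product of lines. Both sides are natural and additive in $y$. So the general case follows as in the proof of Theorem \ref{thm:operations}, with $U(k)\times T$ in place of $U(k)$.

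Now we restrict to $K=T^k\rtimes C$. The off-diagonal matrices form a sum of one-dimensional Real representations $\chi_{ij}$, for $i\neq j$. Let $a_\chi$ denote the class of the inclusion $S^0\to S^\chi$. Then $\prod a_{\chi_{ij}}\cdot\res(x)$ is obtained by restricting $t_k$ to diagonal matrices $(x_1,\dots,x_k)$. By additivity, the restriction of $e$ to $T^k$ is a sum of $k$ classes, each of which depends on one coordinate only. So our class is a sum of $k$ terms, and the $i$-th term depends on the $x_j$ with $j\neq i$ only through $|x_j|$. Each term thus factors through a smash product with the contractible space $[0,\infty]$, and is zero.

The bundle $S(\chi)\times\chi$ over the unit circle $S(\chi)$ is trivial, so $\Theta_*(1-\chi)$ is a multiple of $a_\chi$. We write $\ad(k)=\su(k)\oplus\sigma$, and use $\Theta$ to view $x$ as an element of $\widetilde{KR}_{\tilde U(k)}(S^{\su(k)})$. We have then shown that $\prod(1-\chi_{ij})$ annihilates $\res(x)$. The Thom isomorphism \cite[Theorem (5.1)]{atiyah:Bott} for $\bigoplus_{i>j}\chi_{ij}$ and the decomposition of bundles into weight spaces give
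\[ \widetilde{KR}_K(S^{\su(k)})\ \iso\ \widetilde{KR}_K(S^{(k-1)\sigma})\ \iso\ R(T^k)\tensor\widetilde{KR}_C(S^{(k-1)\sigma}) . \]
Each $1-\chi_{ij}$ acts injectively on this group, because no finite non-empty set of weights is invariant under a non-zero translation. So $\res(x)=0$. Restriction from $\tilde U(k)$ to $K$ is injective on Real K-theory \cite[Proposition (5.2)]{atiyah:Bott}, hence $x=0$.
\end{proof}

\appendix

\section{Real-global K-theory}\label{app}

Here we recall the models for Real-global K-theory and show that $e$ and $\gamma$ are $C$-global equivalences. Nothing in this appendix depends on the body of the paper.

\begin{prop}\label{prop:reindex}
Let $F'$ be a continuous functor from inner product spaces to orthogonal $C$-representations, with isometric embeddings as morphisms, and let $F(V)=V\oplus F'(V)$. For every orthogonal $C$-space $X$, the inclusions $i_V\colon V\to F(V)$ induce a $C$-global equivalence $X\to X\circ F$, where $C$ acts diagonally on the target. The inverse on $[A,-]^G$ regards a map to $X(F(V))$ as a representative at the $G$-representation $F(V)$.
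\end{prop}
\begin{proof}
This is the argument of \cite[Theorem 1.1.10]{global}. Let $V$ be a $G$-representation, and let $W=F(V)$ with the diagonal action. The $G$-embeddings $i_W$ and $F(i_V)$ of $W$ into $F(W)$ agree on $V$, and they send $F'(V)$ to orthogonal subspaces. So a rotation joins them relative to $V$. This proves the last sentence. It also shows that every map $D^n\to X(F(V))^G$, with a given lift of its boundary to $X(V)^G$, becomes homotopic relative to the boundary to a map from $X(W)^G$ after stabilization from $V$ to $W$. This lifting property defines $C$-global equivalences \cite[Definition A.2]{stiefel}.
\end{proof}

\begin{construction}[Classical Real K-theory]\label{con:classical}
The space $\bBUP(V)$ is the Grassmannian of all complex subspaces of $V_\mC\oplus V_\mC$. The structure map for $V\subset V\oplus V'$ adds $V'_\mC\oplus0$. Every Real $G$-vector bundle over $A$ embeds in some $A\times V_\mC$, and two embeddings become homotopic after enlarging $V$. As usual, this gives natural isomorphisms
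\[ [A,\bBUP]^G\ \iso\ KR_G(A)\qquad\text{and}\qquad[A,\bU]^G\ \iso\ KR_G^{-1}(A) , \]
compare \cite[\S2]{segal:K} and \cite[Theorem 2.4.10]{global}. The first sends $\xi\subset A\times(V_\mC\oplus V_\mC)$ to $\xi-V_\mC$. The second is clutching, and the group structure on its source is given by pointwise product, or equally by block sum.

The Bott loop of $\mC$ represents the Bott class $b\in\widetilde{KR}_C(S^{1\oplus\sigma})$, and multiplication by $b$ is the homomorphism
\begin{equation}\label{eq:Bott}
KR_G(A)\ \longrightarrow\ [A_+\sm S^\sigma,\bU]^G_*=[A,\Omega^\sigma\bU]^G,\qquad\xi\ \longmapsto\ [\beta_\xi] .
\end{equation}
Bott periodicity \cite[Theorem (5.1)]{atiyah:Bott} says that this is an isomorphism, and so $KR_G$ extends to a $\mZ$-graded multiplicative cohomology theory. Atiyah's statement covers semi-direct products such as $\tilde U(n)$. Any $G$ embeds over $C$ into some $O(n)\times C\subset\tilde U(n)$, and $KR_G(A)=KR_{\tilde U(n)}(\tilde U(n)\times_GA)$, so the general case follows.

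The maps $\bBUP(V)\to\Omega^\sigma\bU(V\oplus V)$ given by $E\mapsto\beta_E\cdot\beta_{V_\mC\oplus0}^{-1}$ form a morphism of orthogonal $C$-spaces, compare \cite[Theorem 2.5.41]{global}. By Proposition \ref{prop:reindex} they define a morphism $\gamma\colon\bBUP\to\Omega^\sigma\bU$ in the homotopy category. By construction, $\gamma$ induces \eqref{eq:Bott}.
\end{construction}

\begin{construction}[The spectrum $\bKR$]
We recall Joachim's model from \cite[Section 6.4]{global}, with the involution described in \cite[Appendix B]{SB}. Let $\mCl(V)$ be the complex Clifford algebra, generated by odd self-adjoint elements $[v]$ with $[v]^2=|v|^2$. Let $\mathcal K_V$ be the algebra of compact operators on the Hilbert space completion of $\Sym(V_\mC)$. Then $\bKR(V)$ is the space of graded $*$-homomorphisms
\[ C_0(\mR)\ \longrightarrow\ \mCl(V)\tensor\mathcal K_V , \]
where the source is graded by even and odd functions. The group $C$ acts through complex conjugation on source and target, and this conjugation fixes all $[v]$. An odd self-adjoint $w\in\mCl(V)$ and a finite-dimensional subspace $E\subset\Sym(V_\mC)$ determine a point
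\[ \{w;E\}\ :\ h\ \longmapsto\ h(w)\tensor p_E \]
of $\bKR(V)$, equivariantly in $w$ and $E$. The unit of the ring spectrum $\bKR$ is $v\mapsto\{[v];\mC\cdot1\}$. The ring morphism $\eta\colon\Sigma^\infty_+\bP\to\bKR$ and the {\em eigenspace morphism} $e\colon\bU\to\Omega^\bullet(\sh^\sigma\bKR)$ are
\begin{equation}\label{eq:eta_e}
\eta(v\sm L)=\{[v];L\},\qquad e(u)(v)=\sum_{\lambda\neq1}\{[v,\lambda];\ \ker(u-\lambda)\} .
\end{equation}
Here $\lambda$ runs over the eigenvalues of $u$, viewed as points of $\sigma$. Both formulas are $C$-equivariant. In \cite{SB}, the morphism $e$ is called $\Omega^\bullet(\sh^\sigma j)\circ\mathrm{eig}$. It is an underlying equivalence by \cite[Theorem 6.4.21]{global}.
\end{construction}

\begin{defn}
An orthogonal $C$-space $X$ is {\em K-like} if for every $G$ there is a $G$-cohomology theory $h^*$ on finite $G$-CW-complexes with two properties: $[-,X]^G$ is naturally bijective to $h^0$, and restriction $\tilde h^*(B\sm S^{3\sigma})\to\tilde h^*(B)$ along $S^0\subset S^{3\sigma}$ is zero for all finite based $B$.
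\end{defn}

\begin{prop}\label{prop:descent}
Let $f\colon X\to Y$ be a morphism in the $C$-global homotopy category between K-like objects. The following are equivalent.
\begin{enumerate}[\em (a)]
\item The morphism $f$ is an underlying equivalence.
\item All the maps $[A,f]^G$ are bijective.
\item The morphism $f$ is a $C$-global equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(a)$\Rightarrow$(b). We consider the exact sequences
\[ \tilde h^0(A_+\sm S^{n\sigma})\to h^0(A)\to h^0(A\times S(n\sigma))\to\tilde h^1(A_+\sm S^{n\sigma}) . \]
For $n=3$ the first map is zero. Restriction from $n=6$ to $n=3$ is zero on the last term. So pullback identifies $[A,X]^G$ with the image of
\[ [A\times S(6\sigma),X]^G\ \longrightarrow\ [A\times S(3\sigma),X]^G , \]
and likewise for $Y$. All isotropy groups of $A\times S(n\sigma)$ are trivially augmented. So $f$ induces bijections on the source and the target of this map, and hence on its image.

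(b)$\Rightarrow$(c). The restriction $h^0(S^1\times S^n)\to h^0(S^1\vee S^n)$ is surjective in any cohomology theory. So every map $S^1\vee S^n\to(X_G)^G$ extends over the product, and all path components of $(X_G)^G$ are simple spaces. For $n\geq1$, the set $[S^n,X]^G$ is thus the disjoint union of the $n$-th homotopy groups of these components. The same holds for $Y$, so $f$ is a weak equivalence on $G$-fixed points for every $G$.

(c)$\Rightarrow$(a) is clear.
\end{proof}

\begin{theorem}\label{thm:models}
The orthogonal $C$-spaces $\bU$, $\bBUP$, $\Omega^\sigma\bU$ and $\Omega^\bullet(\sh^\sigma\bKR)$ are K-like. The morphisms $e$ and $\gamma$ are $C$-global equivalences.
\end{theorem}
\begin{proof}
The first three represent $KR_G^{-1}$ or $KR_G^0$, by Construction \ref{con:classical}. After threefold suspension, every class in $\widetilde{KR}{}^*_G(B\sm S^{3\sigma})$ has the form $y\cdot b^3$. Its restriction to $B\sm S^3$ vanishes, because $b^3$ restricts into the group $\widetilde{KR}_C(S^3)=\pi_3(BO)=0$.

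The fourth represents the cohomology theory of a $\bKR$-module. So it suffices to show that the composite of $S^0\subset S^{3\sigma}$ and the unit map $S^{3\sigma}\to\bKR(3\sigma)$ is $C$-equivariantly null-homotopic. Let $v_1,v_2,v_3$ be an orthonormal basis of $3\sigma$, and set
\[ w\ =\ i\,[v_1][v_2][v_3]\ \in\ \mCl(3\sigma) . \]
This element is odd and self-adjoint, and $w^2=1$. It is $C$-fixed, since the generator of $C$ negates each of its four factors. So $t\mapsto\{tw;\mC\cdot1\}$, for $t\in[0,\infty]$, is a path of $C$-fixed points from the image of $0$ to the basepoint.

Proposition \ref{prop:descent} now applies to $e$, which satisfies (a), and to $\gamma$, which satisfies (b) by Bott periodicity.
\end{proof}

\end{document}
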